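\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\csm}{\operatorname{csm}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}


\begin{document}

\title{The signature theorem for tropical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hirzebruch's signature formula for all compact tropical manifolds.
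The signature of the middle tropical cohomology equals both the $L$-genus of
the tropical Chern classes and the alternating sum of the tropical Hodge
numbers. No projectivity, rationality, or realizability is assumed. We also
show every compact tropical manifold has the Chern numbers of a complex
cobordism class. In dimension 2, the results determine the real intersection
form of every compact tropical surface.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
The signature of a compact complex manifold is a Chern number \cite{H}.
No K\"ahler metric is needed. For a surface, the formula is
\begin{equation}\label{hirz}
\sigma=\frac{K^2-2c_2}{3}.
\end{equation}

Both sides of the signature formula are defined for a compact tropical
manifold. The problem of comparing them goes back to Shaw's work on tropical
surfaces \cite{Sh1,Sh2}. The classical proofs are not available: a tropical
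manifold is built from arbitrary matroids and need not be a limit of complex
manifolds, even locally. We prove the formula in all dimensions.

\subsection{Tropical manifolds}
Let $M$ be a loopless matroid on a finite set $E$. The Bergman fan of $M$ is
the subfan of the permutohedral fan $\Pi$ in $\R^E/\R(1,\ldots,1)$ determined
by the flags of flats. Let $B(M)$ be the support, and let
$\T=\R\cup\{\infty\}$.

A {\em tropical manifold} $X$ of dimension $n$ is a Hausdorff space with an
atlas of charts onto open subsets of $n$-dimensional products
$$B(M)\times\T^r$$
whose transition maps are locally integral affine, see \cite{JSS,LRS2,Sh2}.
The translation parts are arbitrary real numbers. The {\em sedentarity} of a
point is the number of infinite coordinates. The points of positive
sedentarity form the {\em boundary}. Throughout the paper, $X$ is compact.

\subsection{The signature}
Let $\sF^p$ be the sheaf of tropical $p$-forms with real coefficients. A
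germ is a sum of products of differentials of finite affine functions, taken
modulo the sums which vanish on all adjacent $n$-dimensional faces. The
tropical cohomology groups of \cite{IKMZ} are
$$H^{p,q}(X)=H^q(X,\sF^p),\ \ \ h^{p,q}(X)=\dim H^{p,q}(X).$$
Products follow the Koszul sign rule for the total degree $p+q$.

A class in $H^{k,k}(X)$ can be integrated over a tropical $k$-cycle. The sign
is fixed as follows. Let $t_1,\ldots,t_k$ be integral affine coordinates on a
face of the cycle. Let $e_j\in\sF^1$ be the tropical differential of $t_j$,
and let $dt_j$ be the de Rham differential. The integral of
\begin{equation}\label{orient}
g\cdot dt_1\,e_1\cdots dt_k\,e_k
\end{equation}
over the face is the Lebesgue integral of $g$.

The pairing $\int_X\alpha\cup\beta$ is perfect \cite{JSS}. For $n=2m$, let
$\sigma(X)$ be the signature of the pairing on $H^{m,m}(X)$.

\subsection{Chern classes}\label{chern}
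L\'opez de Medrano, Rinc\'on, and Shaw have defined
Chern-Schwartz-MacPherson cycles
$$\csm_k(X),\ \ \ 0\le k\le n,$$
in \cite{LRS1,LRS2}. On $B(M)$, the cycle is a weighting of the $k$-skeleton
of the Bergman fan. A formula for the weights is recalled in Section
\ref{taut}. On $B(M)\times\R^s$, the cycles are obtained by multiplying by
$\R^s$. On $B(M)\times\T^r$, we add the closures of the cycles of all $2^r$
sedentarity strata. The result is independent of the chart.

The Chern class $c_k(X)\in H^{k,k}(X)$ is determined by
$$\int_Xc_k(X)\cup\alpha=\int_{\csm_{n-k}(X)}\alpha.$$

\subsection{The signature theorem}
Let $L$ be the multiplicative characteristic class associated to the series
$x/\tanh x$ in the Chern roots.

\begin{thm}\label{one}
For every compact tropical manifold $X$ of even dimension,
$$\sigma(X)\ =\ \sum_{p,q}(-1)^q\,h^{p,q}(X)\ =\ \int_XL\big(c(X)\big).$$
\end{thm}

For a surface, $c_1(X)$ is dual to $-K_X$ and the cup product on $H^{1,1}(X)$
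is dual to the intersection form on $(1,1)$-cycles. Let $b_i$ be the ordinary
Betti numbers of $X$.

\begin{cor}\label{surf}
Formula \eqref{hirz} holds for every compact tropical surface $X$. If $X$ is
connected, the intersection form has exactly
$$1+b_2+h^{1,0}-b_1$$
positive eigenvalues.
\end{cor}

The index $1+b_2$ occurs in Shaw's calculation for floor decomposed surfaces
\cite{Sh1}. By Corollary \ref{surf}, the same answer holds for a connected
surface if and only if $h^{1,0}=h^{0,1}$.

\subsection{Cobordism}
Let $MU_*$ be the complex cobordism ring.

\begin{thm}\label{two}
For every compact tropical manifold $X$ of dimension $n$, there is a unique
class
$$[X]\in MU_{2n}$$
with the same Chern numbers as $X$. The classes $[X]$ generate $MU_{2n}$.
\end{thm}

The congruences among tropical Chern numbers are therefore exactly the
classical ones. By Theorem \ref{one}, $\sigma(X)$ is the signature of $[X]$.

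\subsection{Degenerations}
We treat a unimodular triangulation of $X$ as the dual complex of a normal
crossing degeneration. There is no actual family. However, each cell
$\delta$ has a Chow ring $A(\delta)$ which takes the place of the cohomology
of a stratum. Each of the three terms of Theorem \ref{one} is shown to equal
\begin{equation}\label{sum}
\sum_{\substack{\delta\ \text{bounded}\\ \dim\delta\ \text{even}}}
\sigma\big(A(\delta)\big).
\end{equation}

Triangulations are constructed in Section \ref{tri}, and the rings
$A(\delta)$ are studied in Section \ref{strata}. The main step, carried out
in Sections \ref{res}-\ref{weight}, is the construction of a multiplicative
model for tropical cohomology with an explicit trace. The Chern numbers are
evaluated with a formal group law in Section \ref{fgl}. The proofs are
completed in Section \ref{last}.

\subsection{Earlier work}
Amini and Piquerez \cite{AP1} prove the Hodge-Riemann relations for smooth
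projective tropical varieties with rational triangulations. The first
equality of Theorem \ref{one} for such varieties is a consequence of their
work. Noether formulas in dimension 2 are proven, under hypotheses on the
surface, in \cite{Car,LRS2,Sh2}. The middle term of Theorem \ref{one} appears
as the Euler characteristic of a real patchwork in \cite{RRS}. Our argument
uses positivity only for individual Bergman fans.

The model of Section \ref{res} is a sheaf version of Morgan's algebra
\cite{Mor}. The weight filtration yields a complex of the type introduced by
Steenbrink \cite{St} and used in tropical geometry in \cite{AP1,IKMZ}. The
calculation of a general fiber from a normal crossing fiber by the formal
group law is due to Levine and Morel \cite{LM}. The case of two components is
the double point relation of Levine and Pandharipande \cite{LP}. The
reduction to realizable matroids follows \cite{BEST,DF}.

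\section{Triangulations}\label{tri}

\subsection{Definition}\label{tridef}
A {\em unimodular triangulation} of $X$ is a finite regular cell
decomposition satisfying the following three conditions.

\begin{enumerate}
\item[(i)] Each {\em interior} cell $\delta$ (a cell of sedentarity 0) has a
finite set $V(\delta)$ of {\em vertices} and {\em rays}, with at least one
vertex. The cell is identified, together with its tangent lattice, with
$$\Big\{\,t\in\R_{\ge0}^{V(\delta)}\ \Big|\
\sum_{v\ \text{vertex}}t_v=1\,\Big\}.$$
The {\em bounded} cells, those without rays, form a simplicial complex.
\item[(ii)] The closure $\bar\delta\subset X$ is obtained by allowing the
value $t_i=\infty$ for the rays $i$. Near the boundary, the rays are
coordinate directions of $\T^r$. The cells of $X$ are in bijection with the
pairs $(\delta,I)$, where $I$ is a set of rays of $\delta$. The cell
$(\delta,I)$ is the face of $\bar\delta$ on which $t_i=\infty$ for $i\in I$.
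\item[(iii)] The relative interior of each interior cell has a point with a
chart in which every adjacent cell lies locally in the product of a cone of
the Bergman fan with $\R^r$.
\end{enumerate}

\subsection{Existence}
A torus with irrational periods may have no such triangulation. We are free,
however, to change the lengths.

\begin{lem}\label{exist}
There is a compact tropical manifold $X'$ with a unimodular triangulation and
a homeomorphism $X\to X'$ which identifies the sheaves of algebras $\sF^*$
and the classes of the cycles $\csm_k$.
\end{lem}

\begin{proof}
Choose finitely many compact polyhedral subsets of charts, with rational
slopes, whose interiors cover $X$. We call them {\em pieces}. A function is
{\em PL} if it is locally a difference of maxima of finitely many finite
affine functions with integer slopes. Near a boundary point, a PL function
does not depend upon the coordinates which are infinite at the point.

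We first construct a collar. A transition map at a boundary point permutes
the infinite coordinates $z_i$ and adds finite affine functions to them. Let
$\widetilde D$ be the compact space of pairs consisting of a boundary point
and a local branch $\{z_i=\infty\}$. Cover $\widetilde D$ by finitely many
open sets with branch coordinates $z^{(a)}$. Choose PL functions $\phi_a$
which vanish on the members of a slightly smaller cover and are very negative
near the edges of the open sets. Then
$$\max_a\ (z^{(a)}+\phi_a)$$
defines, near each local branch $i$, a function $h_i$ for which $h_i-z_i$ is
PL. Near the intersection of two branches, $h_i$ does not depend upon $z_j$.
By compactness, for $R$ large, $X$ is obtained from
$$X^c=X\setminus\bigcup_i\,\{h_i>R\}$$
by attaching the coordinate orthant $[0,\infty]^I$ at each point, where $I$
is the set of branches with $h_i=R$ at the point. We may assume each orthant
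lies in the interior of a piece.

After cutting off the coordinates of the pieces, we obtain an injective PL
map $X^c\to\R^N$. Write $X^c$ as a finite union of convex polytopes with
rational slopes on which the map is affine. Include enough polytopes to
obtain, as unions, the loci $h_i=R$ and the intersections of $X^c$ with the
cones of each piece. Now cut by all members of a finite arrangement of
hyperplanes with rational slopes which defines the images of the polytopes.
The result is a polyhedral decomposition of $X^c$. The decomposition extends
to $X$ by taking products with the orthants.

A polytope with a given normal fan is determined by the lattice lengths of
the edges. The lengths are subject only to positivity and to the closing
conditions for the 2-dimensional faces. The closing conditions for all the
cells of $X^c$ form a homogeneous linear system over $\Q$. There is a
positive real solution, hence a positive integral solution. Replace the cells
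by the associated lattice polytopes and reattach the orthants. The tangent
fans along the cells are unchanged and provide an atlas for the new space
$X'$. A cellular homeomorphism $X\to X'$ identifies the sheaves $\sF^*$ and
the weighted cells of the cycles.

By \cite[Chapter III, Theorem 4.1]{KKMS}, a finite complex of lattice
polytopes has a unimodular triangulation after a dilation. We extend the
triangulation over the collar by products. Since the $h_i$ have integer
slopes, the product cells are unimodular.
\end{proof}

Since $\csm_n$ is the fundamental cycle, all the invariants of Theorems
\ref{one} and \ref{two} agree for $X$ and $X'$. From now on, $X$ carries a
fixed unimodular triangulation.

\section{Strata}\label{strata}

\subsection{Matroidal fans}
A unimodular fan $\Sigma$ of dimension $d$ is {\em matroidal} if the support
is isomorphic to a product of spaces $B(M)$. The space $\R^s$ is allowed as a
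factor, since $\R^s$ arises from a Boolean matroid. For each cone $\tau$, the
star $\Sigma^\tau$, taken modulo the span of $\tau$, is again matroidal.

Let $A^*(\Sigma)$ be the real Chow ring, and let $F^*(\Sigma)$ be the stalk
of $\sF^*$ at the origin. We will use two results for matroidal fans.

\begin{enumerate}
\item[(PD)] The map $\deg:A^d(\Sigma)\to\R$, with value 1 on every maximal
cone, defines a perfect pairing on $A^*(\Sigma)$ \cite{AHK,ADH}.
\item[(DR)] The complex of Gysin maps with simplicial signs,
$$\bigoplus_{\dim\tau=p}A^0(\Sigma^\tau)\to
\bigoplus_{\dim\tau=p-1}A^1(\Sigma^\tau)\to\ldots\to A^p(\Sigma)\to0,$$
is a resolution of $F^p(\Sigma)$ \cite{AP1,AP2}.
\end{enumerate}

Let $\sigma(\Sigma)$ be the signature of the pairing on $A^*(\Sigma)$, and
let
$$\epsilon(\Sigma)=\sum_a(-1)^a\dim A^a(\Sigma).$$
Both vanish if $d$ is odd.

\begin{lem}\label{fan}
For every matroidal fan, $\sigma(\Sigma)=\epsilon(\Sigma)$.
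\end{lem}

\begin{proof}
For a Bergman fan, the equality follows from the Lefschetz decomposition and
the Hodge-Riemann relations of \cite{AHK}. Both sides are multiplicative.
Any two unimodular fans with the same support are connected by unimodular
stellar subdivisions and their inverses \cite{W}. Hence, we need only show
$\sigma-\epsilon$ is unchanged by the subdivision $\Sigma'$ of a cone $\tau$
of dimension $c\geq 2$. We use induction on $d$.

Let $x$ be the class of the new ray. By the blow-up formula \cite{AP2},
$$A^*(\Sigma')=A^*(\Sigma)\oplus\bigoplus_{i=1}^{c-1}x^iA^*(\Sigma^\tau),$$
with $\deg(x^ia)=0$ for $0<i<c$ and $\deg(x^ca)=(-1)^{c-1}\deg(a)$. The
summand $A^*(\Sigma)$ is orthogonal to the rest, and the terms with $i<c/2$
span an isotropic subspace. If $c$ is odd, neither $\sigma$ nor $\epsilon$
changes. If $c$ is even, the changes are $-\sigma(\Sigma^\tau)$ and
$-\epsilon(\Sigma^\tau)$.
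\end{proof}

Taking Euler characteristics in (DR) yields
$\dim F^*(\Sigma)=\sum_\tau\epsilon(\Sigma^\tau)$. The same holds for every
star. By inclusion-exclusion,
\begin{equation}\label{mob}
\epsilon(\Sigma)=\sum_{\tau\in\Sigma}(-1)^{\dim\tau}\dim F^*(\Sigma^\tau).
\end{equation}

\subsection{The rings $A(\delta)$}
Let $\delta$ be an interior cell of $X$. The interior cells
$\eta\supset\delta$ determine a matroidal fan $\Sigma_\delta$ of dimension
$n-\dim\delta$ transverse to $\delta$. The 1-dimensional cones of
$\Sigma_\delta$ correspond to the cells $\delta\cup w$ obtained by adding a
single vertex or ray. Let $V^+(\delta)$ be the union of $V(\delta)$ with the
set of all such $w$. For $\eta\supset\delta$,
$$V^+(\eta)\subset V^+(\delta).$$

An affine function $\ell$ defined along $\delta$ can be written on the
adjacent cells as
$$\ell=\sum_{w\in V^+(\delta)}\ell(w)\,t_w.$$
Here, $\ell(w)$ is the value at a vertex or the slope along a ray. Let
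$A(\delta)$ be the quotient of $\R[x_w\,|\,w\in V^+(\delta)]$ by the
relations
$$x_J=0\ \ \text{if $\delta\cup J$ is not a cell},
\ \ \ \ \ \ \sum_w\ell(w)\,x_w=0,$$
where $x_J=\prod_{w\in J}x_w$. By unimodularity, the linear relations express
the $x_v$ for $v\in V(\delta)$ as integral combinations of the other
generators. After their elimination, we find
$$A(\delta)=A^*(\Sigma_\delta).$$
Denote the degree map by $\deg_\delta$. The restriction $A(\delta)\to A(\eta)$
sends the generators outside $V^+(\eta)$ to 0, and
\begin{equation}\label{proj}
\deg_\delta(x_w\,a)=\deg_{\delta\cup w}(a)\ \ \ \text{for}\ w\notin V(\delta).
\end{equation}
The constant function $\ell=1$ yields
\begin{equation}\label{fiber}
\sum_{v\ \text{vertex}}x_v=0.
\end{equation}

\subsection{Tautological classes}\label{taut}
Let $M$ be a matroid of rank $\rho$ on $E$, possibly with loops. Berget, Eur,
Spink, and Tseng \cite{BEST} define $K$-classes $\sS_M$ and $\sQ_M$ on the
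toric variety of $\Pi$. The ranks are $\rho$ and $|E|-\rho$, and the sum is
trivial. The following three properties are proven there.

\begin{enumerate}
\item[(T1)] For loopless $M$, the Minkowski weight
$c_j(\sS_M)\,c_{\rm top}(\sQ_M)$ is the cycle $\csm_{\rho-1-j}$ of $B(M)$.
For $j=0$, the weight is 1 on the Bergman fan and 0 elsewhere.
\item[(T2)] Every polynomial in the Chern classes of $\sS_M$ and $\sQ_M$ is
{\em valuative}: the dependence upon the indicator function of the base
polytope of $M$ is linear.
\item[(T3)] If $M$ is realized by $U\subset\C^E$, then $\sQ_M$ is represented
by an equivariant quotient bundle of the trivial bundle $\C^E$ with fiber
$\C^E/t^{-1}U$ over the point $t$ of the torus.
\end{enumerate}

For $\kappa\in\Pi$, let $M_\kappa$ be the matroid of the associated face of
the base polytope. The matroid $M_\kappa$ is loopless precisely when $\kappa$
lies in the Bergman fan. Let $\chi_M(z)$ be the characteristic polynomial,
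which is 0 in the presence of a loop. The function
$$M\mapsto\chi_{M_\kappa}(z)$$
is valuative by \cite{McM,Sp}. By \cite{DF}, the indicator function of every
base polytope is an integral combination of the indicator functions of base
polytopes of matroids of the same rank realizable over $\C$.

\subsection{Virtual realization}
Let $\eta$ be an interior cell of codimension $j$. Let $\wt(\eta)$ be the
weight of $\eta$ in $\csm_{n-j}(X)$.

\begin{prop}\label{real}
Let $\delta$ be an interior cell of codimension $d$.
\begin{enumerate}
\item[(i)] There are unique classes $\gamma_j\in A^j(\delta)$ satisfying
$\deg_\eta(\gamma_j)=\wt(\eta)$ for all $\eta\supset\delta$ of codimension
$j$. They are compatible with restriction.
\end{enumerate}
Let $\gamma=\sum_j\gamma_j$, and let
$$c(\delta)=\gamma\prod_{w\in V^+(\delta)\setminus V(\delta)}(1+x_w)
\ \in A(\delta).$$
\begin{enumerate}
\item[(ii)] There are integers $m_\nu$ and nonsingular complete complex
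varieties $Z_\nu$ of dimension $d$, with classes $x_w\in H^2(Z_\nu,\Z)$ for
$w\in V^+(\delta)$, for which
$$\deg_\delta P\big(c(\delta),x\big)=
\sum_\nu m_\nu\int_{Z_\nu}P\big(c(T_{Z_\nu}),x\big)$$
holds for every polynomial $P$ in the Chern classes and the $x_w$.
\item[(iii)] $\deg_\delta L\big(c(\delta)\big)=\sigma(\Sigma_\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a chart $B(M)\times\T^r$ as in condition (iii) of Section
\ref{tridef}. Let $\kappa_0\in\Pi$ be the smallest cone over which $\delta$
lies. The lattice of $\Sigma_\delta$ surjects onto the lattice of the star of
$\kappa_0$ in $\Pi$. Each cone of $\Sigma_\delta$ maps into a cone, and the
support of $\Sigma_\delta$ is the inverse image of the star of $\kappa_0$ in
the Bergman fan.

We extend $\Sigma_\delta$ to a complete unimodular fan $\widetilde\Sigma$
whose cones still map into cones. To do so, subdivide the inverse images of
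the remaining cones, in order of dimension, by coning from an interior ray.
Then resolve the singular cones. Let $Y$ be the complex toric variety of
$\widetilde\Sigma$, and let
$$f:Y\to\overline{O(\kappa_0)}$$
be the resulting map to the orbit closure in the toric variety of $\Pi$. For
$\tau\in\widetilde\Sigma$, let $\kappa(\tau)\in\Pi$ be the smallest cone
containing $\kappa_0$ and the image of $\tau$. The map of orbits
$$O(\tau)\to O(\kappa(\tau))$$
is a split surjection of tori. Hence, the pull-back of a Minkowski weight has
the same value on $\tau$ as the weight has on $\kappa(\tau)$ if the two
orbits have the same dimension, and has value 0 otherwise.

By (T1) for $j=0$, the restriction $A^*(Y)\to A(\delta)$ satisfies
\begin{equation}\label{degY}
\deg_\delta(a)=\int_Ya\cdot f^*c_{\rm top}(\sQ_M).
\end{equation}
By (T1) again, the restriction of $f^*c_j(\sS_M)$ has the property required
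of $\gamma_j$. The cones span the Chow ring, so uniqueness follows from
\eqref{proj} and (PD). Compatibility follows from uniqueness. We have proven
(i).

Write the indicator function of the base polytope of $M$ as a combination,
with coefficients $m_\nu\in \Z$, of those of matroids $M_\nu$ realized by
subspaces $U_\nu\subset\C^E$. The vector $(1,\ldots,1)$ defines a section of
the bundle $\sQ_{M_\nu}$ of (T3). On the orbit $O(\kappa)$, the section is
transverse to 0. The zero locus is the quotient, by the stabilizer of the
orbit, of the intersection of $(\C^*)^E$ with the initial subspace of $U_\nu$
for $\kappa$. The initial subspace realizes $(M_\nu)_\kappa$.

Let $Z_\nu\subset Y$ be the zero locus of the pull-back of the section. Since
the section is transverse to 0 on every orbit of $Y$, the variety $Z_\nu$ is
nonsingular of dimension $d$ (or empty). The normal bundle is
$f^*\sQ_{M_\nu}$. Therefore,
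$$c(T_{Z_\nu})=f^*c(\sS_{M_\nu})\cdot\prod_w(1+x_w),$$
where the product is over the toric divisors of $Y$. The divisors which do
not belong to $\Sigma_\delta$ restrict to 0 in $A(\delta)$. For
$v\in V(\delta)$, define $x_v$ on $Y$ by an integral expression in the other
generators. Part (ii) now follows from \eqref{degY} and (T2).

For (iii), we may assume $d$ is even. The Hodge-Deligne polynomial of
$Z_\nu$ is a sum over the orbits,
$$\sum_{\tau\in\widetilde\Sigma}\chi_{(M_\nu)_{\kappa(\tau)}}(z)\,
(z-1)^{d-\dim\tau-\rho},$$
where $z$ is the class of the affine line. The value at $z=-1$ is
$$\sum_p\chi(Z_\nu,\Omega^p)=\int_{Z_\nu}L\big(c(T_{Z_\nu})\big)$$
by Riemann-Roch. By (ii) and valuativity,
$$\deg_\delta L\big(c(\delta)\big)=
\sum_{\tau\in\Sigma_\delta}\chi_{M_{\kappa(\tau)}}(-1)\,
(-2)^{d-\dim\tau-\rho}.$$
The algebra $F^*$ of a Bergman fan is the projective Orlik-Solomon algebra
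\cite{Z}, of dimension $\frac12|\chi(-1)|$. Up to linear factors, the support
of $\Sigma_\delta^\tau$ is $B(M_{\kappa(\tau)})$. Each factor $\R$ doubles
the dimension of $F^*$. The term of $\tau$ is thus
$$(-1)^{d-\dim\tau}\dim F^*(\Sigma_\delta^\tau).$$
We conclude by \eqref{mob} and Lemma \ref{fan}.
\end{proof}

\section{The residue algebra}\label{res}

\subsection{Construction}\label{cons}
Let $\delta$ be an interior cell. Let $\widetilde G(\delta)$ be the graded
commutative $A(\delta)$-algebra generated by odd elements $e_w$ for
$w\in V^+(\delta)$, subject to the relations
$$x_J\,e_{J'}=0\ \ \text{if $\delta\cup J\cup J'$ is not a cell}.$$
The bidegrees of $e_w$ and $x_w$ are $(1,0)$ and $(1,1)$. Collecting the
monomials in the $e_w$ yields
\begin{equation}\label{dec}
\widetilde G(\delta)=\bigoplus_{\eta\supset\delta}\
A(\eta)\otimes\Lambda[e_v\,|\,v\in V(\delta)]\cdot e_{\eta\setminus\delta}.
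\end{equation}
Let $\partial$ be the $A(\delta)$-linear derivation defined by
$\partial e_w=x_w$. By \eqref{fiber}, the element
$$\theta=\sum_{v\in V^+(\delta)\ \text{vertex}}e_v$$
is closed. Let
$$G(\delta)=\widetilde G(\delta)/(\theta).$$
For any vertex $v_0$ of $\delta$, the terms of \eqref{dec} which do not
involve $e_{v_0}$ map isomorphically to $G(\delta)$.

For a cell $(\delta,I)$, let $G(\delta,I)\subset G(\delta)$ be the subalgebra
generated over $A(\delta)$ by the $e_w$ with $w\notin I$. The cell
$(\delta,I)$ is a face of $(\delta',I')$ if $\delta\subset\delta'$ and
$I'\subset I$. We then have a homomorphism
$$G(\delta,I)\to G(\delta',I')$$
which sends the generators outside $V^+(\delta')$ to 0. The algebras
$G(\delta,I)$ are the stalks of a cellular sheaf $\sG$ of differential
bigraded algebras on $X$.

\begin{lem}\label{qis}
The rule $d\ell\mapsto\sum_w\ell(w)\,e_w$ defines a quasi-isomorphism of
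sheaves of algebras
$$(\sF^*,0)\to(\sG,\partial).$$
\end{lem}

\begin{proof}
A constant function is sent to a multiple of $\theta$. The image of $d\ell$
is closed by the linear relations of $A(\delta)$. The part of $G(\delta)$ of
degree 0 in the $x_w$ embeds in the product of the exterior algebras of the
cotangent spaces of the $n$-dimensional cells containing $\delta$. Hence, the
map is well-defined and injective.

Fix a vertex $v_0$ of $\delta$. For $v\in V(\delta)\setminus v_0$, choose an
affine function $\ell_v$ which restricts to $t_v$ on $\delta$. After a
triangular change of generators,
$$G(\delta,I)=\Lambda\big[d\ell_v\,\big|\,v\in V(\delta),\ v\neq v_0,\
v\notin I\big]\otimes
\bigoplus_{\eta\supset\delta}A(\eta)\,e_{\eta\setminus\delta}$$
as a complex. The stalk of $\sF^*$ is the tensor product of the same first
factor with $F^*(\Sigma_\delta)$. The second factor is the sum over $p$ of
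the complexes (DR).
\end{proof}

\subsection{Forms}
Identify $[0,\infty]$ with $[0,1]$ by $t\mapsto t/(1+t)$. Every closed cell
is then a product of simplices. Let $\sH$ be a cellular sheaf of real vector
spaces on $X$. Define $C(\sH)$ to be the complex of families of smooth forms
$$\alpha_\tau\in\Omega^*(\bar\tau)\otimes\sH_\tau,$$
indexed by all the cells $\tau$, for which the restriction of $\alpha_\tau$
to each face $\tau'$ is the image of $\alpha_{\tau'}$.

Compatible forms on the faces of a cell extend over the cell. The filtration
by the dimension of the cells therefore has graded pieces
$$\Omega^*(\bar\tau,\partial\bar\tau)\otimes\sH_\tau.$$
Hence, $C$ is an exact functor and integration is a quasi-isomorphism to the
cellular cochains of $\sH$. The complex $C(\sH)$ consists of the global
sections of a fine resolution of $\sH$, and the wedge product induces the cup
product.

By Lemma \ref{qis}, the algebra $C(\sG)$, with total differential
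$$D=d+\partial,$$
computes the tropical cohomology ring of $X$.

\section{The trace}\label{trace}

\subsection{Definition}
Let $\delta$ be an interior cell of dimension $k$. Choose a vertex $v_0$, and
label the other elements of $V(\delta)$ by $1,\ldots,k$. For
$\alpha\in C(\sG)$, define
$$\int_\delta\alpha$$
by the following rule. In $\alpha_\delta$, set $e_w=0$ for all
$w\notin V(\delta)$. Apply $\deg_\delta$ to the coefficients, and integrate
the component of the form \eqref{orient} over $\delta$. The result is
independent of the choices. Let
$$\Tr(\alpha)=\sum_{\delta\ \text{interior}}\int_\delta\alpha.$$

Only the component of bidegree $(n,n)$ contributes. If $\alpha\in C(\sF^*)$,
the coefficients lie in $A^0$, and only the cells of dimension $n$
contribute. Hence,
$$\Tr(\alpha)=\int_X\alpha\ \ \ \text{for}\ \alpha\in C(\sF^*).$$

\begin{lem}\label{stokes}
$\Tr\circ D=0$.
\end{lem}

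\begin{proof}
We evaluate $\int_\eta d\alpha$ by Stokes' theorem. On a face $t_i=\infty$,
the form $\alpha_\eta$ does not involve $e_i$. Such a face contributes 0.

Every other face of codimension 1 is an interior cell $\delta$ with
$\eta=\delta\cup w$. Choose $v_0$ in $\delta$, and let $t_1,\ldots,t_k$ be the
coordinates on $\delta$. Expand $\alpha_\delta$ without $e_{v_0}$, and
consider the term
\begin{equation}\label{term}
a(t)\cdot e_w\,dt_1\,e_1\cdots dt_k\,e_k,\ \ \ a(t)\in A(\eta).
\end{equation}
Since $\alpha_\eta$ restricts to the image of $\alpha_\delta$ along $t_w=0$,
the contribution of the face $\delta$ to $\int_\eta d\alpha$ is
$$-\int\deg_\eta a(t)\ dt_1\cdots dt_k.$$

On the other hand, the only terms of $\alpha_\delta$ which contribute to
$\int_\delta\partial\alpha$ are the terms \eqref{term} for the various
$w\notin V(\delta)$. The contribution of \eqref{term} is
$$\int\deg_\delta\big(x_w\,a(t)\big)\ dt_1\cdots dt_k.$$
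The contributions cancel in pairs by \eqref{proj}.
\end{proof}

By Lemmas \ref{qis} and \ref{stokes}, the map $\Tr$ induces $\int_X$ on
cohomology.

\subsection{Chern classes}
The classes
$$c=\gamma\prod_{i\in V^+(\delta)\ \text{ray}}(1+x_i)\ \in A(\delta)$$
are compatible with restriction. They define a closed element $c\in C(\sG)$
with constant coefficients.

\begin{prop}\label{loc}
The cocycle $c$ represents the total Chern class of $X$. For every polynomial
$P$ in the Chern classes,
$$\int_XP\big(c(X)\big)=\sum_{v\ \text{\rm vertex}}\deg_vP(c).$$
\end{prop}

\begin{proof}
Define $\int_{(\delta,I)}$ by the same rule as $\int_\delta$, omitting the
coordinates in $I$. Let $s_j^I$ be the elementary symmetric polynomial of
degree $j$ in the $x_i$ for the rays $i\notin I$. Fix $j$ and a cocycle
$\beta\in C(\sG)$. For $0\le l\le j$, let
$$T_l=\sum_{\substack{(\delta,I)\\ |I|=l}}\
\int_{(\delta,I)}s^I_{j-l}\,\beta.$$

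For $l<j$, we repeat the calculation of Lemma \ref{stokes} on the cells with
$|I|=l$ for the forms
$$\sum_{i\notin I\ \text{ray}}e_i\,s^{I\cup i}_{j-l-1}\,\beta.$$
The differential is $(j-l)\,s^I_{j-l}\,\beta$. The faces $t_w=0$ cancel
against the terms arising from $\partial$ as before. The face $t_i=\infty$
now contributes
$$\int_{(\delta,I\cup i)}s^{I\cup i}_{j-l-1}\,\beta.$$
Each cell of sedentarity $l+1$ occurs $l+1$ times, so
$$(j-l)\,T_l=(l+1)\,T_{l+1}.$$
We conclude $T_0=T_j$.

Let $\alpha\in C(\sF^*)$ be a cocycle of bidegree $(n-k,n-k)$, and let
$\beta=\gamma_{k-j}\,\alpha$. By Proposition \ref{real}, the equality
$T_0=T_j$ reads
$$\Tr\big(s_j^{\emptyset}\,\gamma_{k-j}\,\alpha\big)=
\sum_{\substack{|I|=j\\ \dim\delta=n-k+j}}\wt(\delta)
\int_{(\delta,I)}\alpha.$$
By the description in Section \ref{chern}, the right side is the integral of
$\alpha$ over the part of $\csm_{n-k}(X)$ of sedentarity $j$. Summing over
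$j$ proves the first claim.

The cocycle $P(c)$ has de Rham degree 0. Only the vertices contribute to the
trace.
\end{proof}

\section{The weight filtration}\label{weight}

\subsection{Graded pieces}
Assign the weight
$$2a+\dim\eta$$
to the summand of \eqref{dec} with coefficients in $A^a(\eta)$. Let $W^i$ be
the sum of the terms of weight at least $i$. We denote the induced
filtrations of $\sG$ and $C(\sG)$ also by $W$. Three properties are read from
\eqref{dec}:

\begin{enumerate}
\item[(i)] $\partial$ strictly increases the weight,
\item[(ii)] the restriction to $\delta'$ maps the summand of $\eta$ to the
summand of $\eta\cup\delta'$, so strictly increases the weight unless
$\delta'\subset\eta$,
\item[(iii)] multiplication by $e_w$ preserves the weight if $w\in V(\delta)$
and strictly increases the weight otherwise.
\end{enumerate}

By (iii), the elimination of $e_{v_0}$ in Section \ref{cons} respects the
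filtration. By (i) and (ii),
\begin{equation}\label{grG}
\gr_W\sG=\bigoplus_{\eta\ \text{interior}}A(\eta)\otimes\sK_\eta
\end{equation}
with differential 0. The sheaf $\sK_\eta$ is supported on $\bar\eta$, and is
a subsheaf of the constant sheaf with value
$$\Lambda[e_v\,|\,v\in V(\eta)]\,\Big/\,\Big(\sum_{v\ \text{vertex}}e_v\Big).$$
The stalk on the cell $(\delta,I)$ is spanned by the monomials which are
divisible by $e_{\eta\setminus\delta}$ and involve no $e_i$ with $i\in I$.
Multiplication followed by integration over $\eta$ defines a pairing on the
cohomology of $\sK_\eta$.

\begin{lem}\label{simplex}
If $\eta$ is unbounded, $\sK_\eta$ has no cohomology. If $\eta$ is bounded of
dimension $k$, then
$$\dim H^q(\sK^p_\eta)=\begin{cases}1&\text{if $p+q=k$ and $p,q\geq 0$},\\
0&\text{otherwise},\end{cases}$$
and the pairing is perfect. For even $k$, the signature is $1$.
\end{lem}

\begin{proof}
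A ray $i$ of $\eta$ gives an external tensor factor
$$\R_{(0,\infty]}\ \oplus\ \R_{[0,\infty)}\,e_i$$
of $\sK_\eta$, where the constant sheaves are extended by zero to
$[0,\infty]$. Neither summand has cohomology.

Let $\eta$ be a simplex with vertices $0,\ldots,k$. For a set $J$ of
vertices, let $U_J\subset\eta$ be the open set where $t_v>0$ for all
$v\notin J$. There are exact sequences
$$0\to\sK_\eta^{p-1}\to\bigoplus_{|J|=p}\R_{U_J}\,e_J\to\sK^p_\eta\to0,$$
where the first map is multiplication by $e_0+\ldots+e_k$. For $1\le p\le k$,
the complement of $U_J$ is a contractible union of facets, so the middle term
has no cohomology. The sheaf $\sK_\eta^0$ is the extension by zero from the
open simplex. The dimensions are obtained by induction on $p$.

For a parameter $s$, let
$$\omega(s)=\prod_{v=1}^k(e_v+s\,dt_v).$$
The sum of the $k+1$ forms $e_v+s\,dt_v$ is 0. Up to sign, we may therefore
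omit any vertex from the product in place of the vertex 0. On a face
$\delta$, we omit a vertex of $\delta$ and find the restriction of
$\omega(s)$ is divisible by $e_{\eta\setminus\delta}$. Hence, the $k+1$
coefficients of $\omega(s)$ are cocycles in $C(\sK_\eta)$. Since
$$(e_v+s\,dt_v)(e_v+s'\,dt_v)=(s-s')\,dt_v\,e_v,$$
we obtain
$$\int_\eta\omega(s)\,\omega(s')=(-1)^{k(k-1)/2}\ \frac{(s-s')^k}{k!}.$$
The matrix of the pairing on the coefficients is anti-diagonal and
invertible, so the coefficients form a basis of the cohomology. For $k=2q$,
the middle entry is $1/(q!)^2>0$.
\end{proof}

\subsection{The signature}

\begin{prop}\label{sig}
If $n$ is even, then $\sigma(X)$ and $\sum_{p,q}(-1)^qh^{p,q}(X)$ both equal
the sum \eqref{sum}.
\end{prop}

\begin{proof}
By \eqref{grG} and Lemma \ref{simplex}, the cohomology of $\gr_W^iC(\sG)$ is
concentrated in total degree $i$ and equals
$$\mathsf E^i=\bigoplus_{\substack{\eta\ \text{bounded}\\ 2a+\dim\eta=i}}
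A^a(\eta)\otimes H^*(\sK_\eta).$$
The spectral sequence of $W$ thus reduces to a single complex
$(\mathsf E^*,d_1)$ which computes the cohomology of $C(\sG)$. Every class of
total degree $i$ is represented by a cocycle in $W^i$.

Consider the pairing $\Tr(\alpha\beta)$. In the definition of $\int_\delta$,
setting $e_w=0$ for $w\notin V(\delta)$ is an algebra homomorphism. The
homomorphism annihilates every summand of \eqref{dec} with $\eta\ne\delta$,
and maps $W^i$ to the terms with coefficients in $A^a(\delta)$ for
$2a+\dim\delta\ge i$. The top degree of $A(\delta)$ is $n-\dim\delta$.
Therefore,
$$\Tr(W^i\cdot W^j)=0\ \ \ \text{for}\ i+j>2n.$$
For $i+j=2n$, the induced pairing of $\mathsf E^i$ with $\mathsf E^j$ is the
orthogonal sum over $\eta$ of the tensor products of the pairings on
$A(\eta)$ and $H^*(\sK_\eta)$. By (PD) and Lemma \ref{simplex}, the pairing
is perfect and the signature of $\mathsf E^n$ is the sum \eqref{sum}.

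We now argue as in \cite{CHS}. By Lemma \ref{stokes}, $d_1$ is self-adjoint
up to sign. If $N\subset\mathsf E^n$ is the image of $d_1$, the kernel of
$d_1$ in $\mathsf E^n$ is $N^\perp$. We obtain an isometry
$$\bigoplus_{p+q=n}H^{p,q}(X)\cong N^\perp/N.$$
The right side has the same signature as $\mathsf E^n$. On the left, the
summands with $p\ne q$ form hyperbolic pairs. The claim for $\sigma(X)$ is
proven.

The differential $d_1$ has bidegree $(0,1)$. The classes of
$A^a(\eta)\otimes H^q(\sK_\eta^p)$ have bidegree $(a+p,a+q)$. Hence,
$$\sum_{p,q}(-1)^qh^{p,q}(X)=
\sum_{\eta\ \text{bounded}}\epsilon(\Sigma_\eta)\sum_{q=0}^{\dim\eta}(-1)^q,$$
which equals \eqref{sum} by Lemma \ref{fan}.
\end{proof}

\section{Formal group laws}\label{fgl}

Let $R$ be a $\Q$-algebra, and let
$$f(x)=x+\ldots\ \in R[[x]].$$
Let $\Phi$ be the multiplicative characteristic class associated to
$Q(x)=x/f(x)$. Introduce a variable $x_v$ for every vertex $v$ of $X$, and
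let $u_v=f(x_v)$. The sum of the $u_v$ in the formal group law with
exponential $f$ has a unique expansion
\begin{equation}\label{exp}
f\Big(\sum_vx_v\Big)=\sum_{J\ne\emptyset}u_J\,F_J,
\ \ \ F_J\in R[[u_v\,|\,v\in J]],
\end{equation}
where $u_J=\prod_{v\in J}u_v$. We identify a bounded cell with its set of
vertices.

\begin{prop}\label{genus}
We have
$$\int_X\Phi\big(c(X)\big)=
\sum_{\delta\ \text{\rm bounded}}\deg_\delta\Big(F_\delta\cdot
\Phi\big(c(\delta)\big)\Big).$$
The formula remains valid if the $F_J$ are defined by expanding the product
of the left side of \eqref{exp} with any series of constant term $1$.
\end{prop}

\begin{proof}
Let $\mathfrak m\subset R[[x_v]]$ be the ideal generated by the variables. We
define a linear functional on $\mathfrak m$ by
$$\langle x_v\,g\rangle=\deg_v\big(g\cdot\Phi(c)\big).$$
Here, the variables outside $V^+(v)$ are set to 0. By \eqref{proj}, the value
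on a monomial $x_J\,g$ is $\deg_J(g\cdot\Phi(c))$ if $J$ is a cell and is 0
otherwise, whichever $v\in J$ is used. The functional is therefore
well-defined.

Let $\xi=\sum_vx_v$. By Proposition \ref{loc} and relation \eqref{fiber},
$$\langle\xi\rangle=\int_X\Phi\big(c(X)\big),\ \ \ \ \
\langle\xi\cdot\mathfrak m\rangle=0.$$
For either definition of the $F_J$, the series
$$\sum_Ju_J\,F_J\cdot\prod_vQ(x_v)=
\sum_Jx_J\,F_J\prod_{v\notin J}Q(x_v)$$
is congruent to $\xi$ modulo $\xi\cdot\mathfrak m$. For a bounded cell
$\delta$,
$$c(\delta)=c\cdot\prod_{v\notin\delta\ \text{vertex}}(1+x_v),
\ \ \ \text{so}\ \ \
\Phi\big(c(\delta)\big)=\Phi(c)\prod_{v\notin\delta}Q(x_v)$$
in $A(\delta)$. Applying the functional to the series yields the formula.
\end{proof}

\section{Theorems \ref{one} and \ref{two} and Corollary \ref{surf}}
\label{last}

\subsection{Proof of Theorem \ref{one}}
By Proposition \ref{sig}, only the $L$-genus remains to be evaluated. Let
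$f(x)=\tanh x$. The addition formula is
$$\tanh\Big(\sum_vx_v\Big)\cdot\sum_{|J|\ \text{even}}u_J=
\sum_{|J|\ \text{odd}}u_J.$$
The second factor on the left has constant term 1. In Proposition
\ref{genus}, we may thus take $F_J=1$ for $|J|$ odd and $F_J=0$ for $|J|$
even. We find
$$\int_XL\big(c(X)\big)=
\sum_{\substack{\delta\ \text{bounded}\\ \dim\delta\ \text{even}}}
\deg_\delta L\big(c(\delta)\big).$$
The right side equals \eqref{sum} by part (iii) of Proposition \ref{real}.
\qed

\subsection{Proof of Corollary \ref{surf}}
The degree 2 term of $L$ is $(c_1^2-2c_2)/3$, so \eqref{hirz} is a case of
Theorem \ref{one}. By Poincar\'e duality, $h^{p,q}=h^{2-p,2-q}$. Since
$h^{0,q}=b_q$, the first equality of Theorem \ref{one} is
$$\sigma(X)=2(1-b_1+b_2)+2h^{1,0}-h^{1,1}.$$
The number of positive eigenvalues is $(\sigma(X)+h^{1,1})/2$.
\qed

\subsection{Proof of Theorem \ref{two}}
The group $MU_{2n}$ is torsion free, and the Chern numbers are linear
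coordinates on $MU_{2n}\otimes\Q$. Hence, there is a unique class
$$[X]\in MU_{2n}\otimes\Q$$
with the Chern numbers of $X$. We must show $[X]$ is integral.

Let $f$ be the exponential of the formal group law of complex cobordism over
$R=MU_*\otimes\Q$. The associated genus is the inclusion $MU_*\to R$, so
$$[X]=\int_X\Phi\big(c(X)\big).$$
The series $F_J$ of \eqref{exp} have coefficients in $MU_*$. By Proposition
\ref{genus} and part (ii) of Proposition \ref{real}, $[X]$ is a finite
$MU_*$-linear combination of integrals
$$\int_Z\prod_vf(x_v)^{a_v}\cdot\Phi\big(c(T_Z)\big),$$
where $Z$ is a compact complex manifold and $x_v\in H^2(Z,\Z)$. For each $v$,
take $a_v$ copies of the line bundle with first Chern class $x_v$. The
integral is the class of the stably complex submanifold of $Z$ cut out by a
transverse smooth section of the direct sum. Therefore, $[X]\in MU_{2n}$.

Finally, let $X$ be the tropical toric variety of a complete unimodular fan.
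The fan is a triangulation with a single vertex, and $\gamma=1$. By
Proposition \ref{loc}, $[X]$ is the class of the complex toric variety of the
fan. Nonsingular projective toric varieties are closed under products and
generate the ring $MU_*$ \cite{SU}.
\qed

\end{document}
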